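\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\se}{\stackrel{s.e.}{\sim}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\st}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\title{A short proof of the rank-one perturbation theorem\\ for matrix pencils}
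\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Baraga\~na and Roca
that lists the Kronecker structures reachable from a matrix pencil by a
perturbation of rank one. Only the Kronecker and Smith canonical forms are
assumed, and the field is arbitrary.
\end{abstract}

\noindent\textbf{\textit{MSC}} 15A21, 15A22, 15A83, 47A55

\section{Introduction}

Let $A$ be a matrix pencil over a field $\FF$. Up to strict equivalence, $A$ is
described by its Kronecker structure, which consists of the homogeneous
invariant factors and the column and row minimal indices. The rank-one
perturbation problem asks which structures occur for $A+P$ when $P$ runs over
the pencils of rank one.

For generic perturbations of low rank, questions of this kind are treated in
\cite{TeDo07,TeDoMo08,MoDo03}. For arbitrary perturbations, the case of square
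constant matrices goes back to Thompson \cite{Th80}, with extensions to higher
rank by Silva \cite{Si88} and Zaballa \cite{Za91}. Regular pencils are covered
by \cite{BDRS20,BaRo19,GeTr17}.

For singular pencils the minimal indices interact with the invariant factors.
The rank-one problem was settled in full by Baraga\~na and Roca \cite{BaRo20}
and, independently, by Dodig and Sto\v{s}i\'c \cite{DoSt20}. Both solutions
pass through the completion of a pencil by one row. The proof in \cite{BaRo20}
imports two completion theorems, one for a row that raises the rank and one for
a row that does not. They are special cases of \cite[Theorem 4.3]{DoSt19}, and
belong to the theory of row completions developed in \cite{Do08,Do10}. Four
lemmas on partitions are then needed to apply them.

\medskip

Here we prove the theorem of \cite{BaRo20} without quoting any completion
theorem. The main point is that both one-row theorems follow from a single
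explicit construction (Lemma \ref{border}), which borders a pencil with a row
of forms of degree $\epsilon$. For $\epsilon=1$ it adds a row that raises the
rank. For $\epsilon=0$, applied to the transpose, it deletes a row without
lowering the rank. Their necessity comes from counting generators and counting
independent vectors. The combinatorial constructions shrink to one extremal
partition, whose largest entry is lowered until the sum is right.

Several ingredients are borrowed. From \cite{BaRo20} we take the reduction to a
completion problem, the two estimates in Lemma \ref{bounds}, and the choice of
greatest common divisors as invariant factors of a common subpencil. The
interlacing of invariant factors is due to S\'a \cite{Sa79} and Thompson
\cite{Th79}, and bordering a diagonal matrix is the classical way to realize
it. Banded matrices of monomials are a familiar source of exact sequences of
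vector bundles on the projective line; see \cite{LiLy25,Ma19}. For pencils with
only column minimal indices, a related exchange between row and column
completions appears in \cite[Section 3]{SzSz13}. All that we use of these ideas
is proved below.

\medskip

Section \ref{secprel} fixes the notation and recalls the canonical forms.
Section \ref{secprob} turns the problem into one about subpencils. The one-row
completion theorem is proved in Section \ref{seccomp}, and two facts about
partitions in Section \ref{sectech}. Section \ref{secmain} contains the main
result, Theorem \ref{main}, and Section \ref{secconc} closes the paper.

\section{Preliminaries}\label{secprel}

Let $\FF$ be any field and $R=\FF[s,t]$. A {\em form} is a homogeneous element
of $R$. Irreducible forms and invariant factors are taken up to nonzero
scalars. A vector is {\em homogeneous of degree $k$} if all its entries are
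forms of degree $k$, zero entries being allowed. We identify the pencil
$A_0+sA_1$ with the matrix $A=tA_0+sA_1$. Ranks are taken over $\FF(s,t)$, and
$\ker M$ is the $R$-module of polynomial columns $x$ with $Mx=0$. Strict
equivalence, $A\se B$, means that $B=QAQ'$ with $Q,Q'$ constant and invertible.

A {\em partition} is a finite, possibly empty, nonincreasing sequence $\ba$ of
nonnegative integers. Its zeros count towards its length, and $|\ba|$ denotes
its sum.

\medskip

Let $M$ be a matrix of rank $r$ with homogeneous rows. Its {\em homogeneous
invariant factors} are the forms $\phi_1\mid\dots\mid\phi_r$ such that
$\phi_1\cdots\phi_k$ is the greatest common divisor of the minors of order $k$.
We put $\phi_0=1$, and $\phi_i=0$ for $i>r$.

For an irreducible form $\rho$, let $R_\rho\subset\FF(s,t)$ be the ring of
fractions with denominator prime to $\rho$. It is a principal ideal domain
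whose only prime is $\rho$, and over it $M$ has Smith form
$\diag(\phi_1,\dots,\phi_r)\oplus0$. We write $M\approx_\rho N$ if the Smith
forms of $M$ and $N$ over $R_\rho$ have the same diagonal entries once units
and zeros are discarded. The homogeneous invariant factors of $M$ are thus
determined by its rank and its classes under the relations $\approx_\rho$.

\medskip

For $k\ge0$ let
\[
L_k=\begin{bmatrix}s&-t&&\\&\ddots&\ddots&\\&&s&-t\end{bmatrix}
\in R^{k\times(k+1)},\qquad
\Lambda_k=(t^k,st^{k-1},\dots,s^k)^T.
\]
Then $\ker L_k=R\Lambda_k$. For $\epsilon\ge0$, every form of degree
$k+\epsilon$ can be written as $z\Lambda_k$, where $z$ is a homogeneous row of
degree $\epsilon$. Moreover, for all $\rho$ and all matrices $Y,Z$ over $R$ of
suitable sizes,
\begin{equation}\label{collapse}
\begin{bmatrix}L_k&0\\Z&Y\end{bmatrix}\approx_\rho
\begin{bmatrix}Z\Lambda_k&Y\end{bmatrix}.
\end{equation}
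Indeed, if $\rho\ne t$, the first entry of $\Lambda_k$ is a unit of $R_\rho$.
So we may replace the first column of $\st{L_k}{Z}$ by
$\st{L_k}{Z}\Lambda_k=\st{0}{Z\Lambda_k}$. The other $k$ columns of $L_k$ form
an invertible triangular matrix, which clears the entries below it and splits
off. If $\rho=t$, use the last column instead of the first.

For a form $\eta$ of degree $k\ge1$, let $C_\eta$ be a $k\times k$ pencil
$\st{L_{k-1}}{z}$ with $z\Lambda_{k-1}=\eta$. By (\ref{collapse}),
$C_\eta\approx_\rho[\eta]$ for all $\rho$.

\medskip

The {\em column minimal indices} $\bc$ of a pencil $A$ are the degrees of a
homogeneous basis of $\ker A$, arranged as a partition. The {\em row minimal
indices} $\bu$ are the column minimal indices of $A^T$. We call
$(\phi,\bc,\bu)$ the {\em structure} of $A$, so that $A^T$ has structure
$(\phi,\bu,\bc)$. For the following classical theorem see
\cite[Ch.~XII]{Ga74} and, for arbitrary fields, \cite[Ch.~2]{Ro03}.

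\begin{theorem}[Kronecker]\label{kron}
Two pencils of the same size are strictly equivalent if and only if they have
the same structure. If a $p\times q$ pencil of rank $r$ has structure
$(\phi,\bc,\bu)$, then $\bc$ has length $q-r$, $\bu$ has length $p-r$, and
\begin{equation}\label{sum}
\sum_{i=1}^r\deg\phi_i+|\bc|+|\bu|=r.
\end{equation}
\end{theorem}

Conversely, any chain of $r$ nonzero forms and any two partitions satisfying
(\ref{sum}) make up the structure of a pencil of rank $r$, namely
\begin{equation}\label{kcf}
\bigoplus_jL_{c_j}\ \oplus\ \bigoplus_jL_{u_j}^T\ \oplus\ \bigoplus_\eta C_\eta .
\end{equation}
Here there is one block $C_\eta$ for each $i\le r$ and each irreducible factor
$\rho$ of $\phi_i$, and $\eta$ is the highest power of $\rho$ dividing
$\phi_i$. We use (\ref{kcf}) as the canonical form.

Finally, let a module $K\subseteq R^q$ have a homogeneous basis with degrees
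$a_1\ge\dots\ge a_m$. A homogeneous vector of $K$ of degree at most $k$ is a
combination of the basis vectors of degree at most $k$. Therefore
\begin{equation}\label{minmax}
a_i\le k\iff
\begin{array}{l}
K\text{ contains $m+1-i$ linearly independent}\\
\text{homogeneous vectors of degree at most }k.
\end{array}
\end{equation}
In particular, the degrees do not depend on the basis.

\section{Statement of the problem}\label{secprob}

\begin{problem}\label{prob}
Let $A$ and $B$ be $p\times q$ pencils that are not strictly equivalent. Decide
from their structures whether $A+P\se B$ for some pencil $P$ of rank one.
\end{problem}

We call a $(p-1)\times q$ pencil $H$ a {\em row subpencil} of $A$ if
$A\se\st{a}{H}$ for some $1\times q$ pencil $a$. This property depends only on
the strict equivalence classes of $H$ and $A$. The next reduction is that of
\cite[Lemma 3.3]{BaRo20}.

\begin{lemma}\label{reduce}
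A pencil $P$ as in Problem \ref{prob} exists if and only if $A$ and $B$, or
$A^T$ and $B^T$, have a common row subpencil.
\end{lemma}

\begin{proof}
Suppose that $P$ exists. By (\ref{sum}), its canonical form has exactly one
nonzero block, which is $L_1$, $L_1^T$ or of size $1\times1$. So, after
transposing $A$, $B$ and $P$ if necessary, there is a constant invertible $Q$
such that $QP$ vanishes outside its first row. Then $QA$ and $Q(A+P)$ share
their last $p-1$ rows.

Conversely, let $QAQ'=\st{a}{H}$ and $B\se\st{b}{H}$. Then $a\ne b$, and we can
take $P=Q^{-1}\st{b-a}{0}Q'^{-1}$. The other alternative follows by
transposition.
\end{proof}

\section{Matrix pencil completion theorems}\label{seccomp}

In this section we determine the row subpencils of a pencil.

\begin{definition}
Let $\ba=(a_1,\dots,a_{m+1})$ and $\bb=(b_1,\dots,b_m)$ be partitions, with
$m\ge0$. We write $\ba\prec'\bb$ if there is an index $h\in\{1,\dots,m+1\}$,
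called a {\em pivot}, such that
\[
a_i\le b_i\quad(1\le i<h),\qquad a_{i+1}=b_i\quad(h\le i\le m).
\]
The notation $\ba\prec'\bb$ includes the requirement on the lengths.
\end{definition}

If there is a pivot, then $\min\{i:b_i<a_i\}$ is one as well, where
$b_{m+1}=-\infty$. Hence $\prec'$ is the 1step-generalized majorization of
\cite{BaRo20}, a special case of a notion from \cite{DoSt10}.

The first two lemmas provide the necessary conditions.

\begin{lemma}\label{interlace}
If the pencils $A=\st{a}{H}$ and $H$ have homogeneous invariant factors
$\phi_i$ and $\pi_i$, respectively, then $\phi_i\mid\pi_i\mid\phi_{i+1}$ for
all $i\ge1$.
\end{lemma}

\begin{proof}
Fix $\rho$ and $k\ge1$. The rows of $A$ generate a submodule of
$(R_\rho/\rho^kR_\rho)^q$. By the Smith form, its least number of generators is
$\delta(A)=\#\{i\ge1:\rho^k\nmid\phi_i\}$. Define $\delta(H)$ in the same way.
Over a principal ideal domain a submodule needs no more generators than the
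whole module, so $\delta(H)\le\delta(A)$. Clearly $\delta(A)\le\delta(H)+1$.
Thus $\rho^k\mid\phi_i$ implies $\rho^k\mid\pi_i$, which in turn implies
$\rho^k\mid\phi_{i+1}$.
\end{proof}

\begin{lemma}\label{hyper}
Let $K\subseteq R^q$ be a module, $z$ a row over $R$, and
$K'=\{x\in K:zx=0\}$. If $K$ and $K'$ have homogeneous bases with degrees
$\ba=(a_1,\dots,a_{m+1})$ and $\bb=(b_1,\dots,b_m)$, respectively, then
$\ba\prec'\bb$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_{m+1}$ be the basis of $K$. As $K'\ne K$, there is a last
index $h$ with $zx_h\ne0$. Fix $i\le m$. We use (\ref{minmax}) three times.

The module $K'$ contains $m+1-i$ independent homogeneous vectors of degree at
most $b_i$. They lie in $K$, so $a_{i+1}\le b_i$. If $i<h$, we can add $x_h$ to
these vectors, because $zx_h\ne0$ and $a_h\le a_{i+1}\le b_i$. This gives
$a_i\le b_i$. If $i\ge h$, then $x_{i+1},\dots,x_{m+1}$ lie in $K'$, so
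$b_i\le a_{i+1}$. Hence $h$ is a pivot.
\end{proof}

The next lemma carries the whole of the sufficiency.

\begin{lemma}\label{border}
Let $M$ be a pencil of rank $r$ with homogeneous invariant factors
$\alpha_1\mid\dots\mid\alpha_r$ and column minimal indices
$\ba=(a_1,\dots,a_{m+1})$. Let $\epsilon\in\{0,1\}$, let $\ba\prec'\bb$, and
let $\beta_1,\dots,\beta_{r+1}$ be nonzero forms such that
$\beta_i\mid\alpha_i\mid\beta_{i+1}$ for $1\le i\le r$ and
\begin{equation}\label{degree}
\sum_{i=1}^{r+1}\deg\beta_i+|\bb|=\sum_{i=1}^r\deg\alpha_i+|\ba|+\epsilon .
\end{equation}
Then there is a homogeneous row $z$ of degree $\epsilon$ such that $\st{z}{M}$
has rank $r+1$ and homogeneous invariant factors $\beta_1,\dots,\beta_{r+1}$,
and its kernel has a homogeneous basis with degrees $\bb$.
\end{lemma}

\begin{proof}
We may assume that $M$ is in the form (\ref{kcf}). Let $h$ be a pivot for
$\ba\prec'\bb$, and put
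\[
\xi_i=\beta_1\prod_{j<i}\frac{\beta_{j+1}}{\alpha_j}\quad(1\le i\le r+1),
\qquad
y_j=\prod_{i<j}s^{b_i-a_i}\prod_{j\le i<h}t^{b_i-a_{i+1}}\quad(1\le j\le h).
\]
These are forms, $y_1$ is a power of $t$, and $y_h$ is a power of $s$. Since
$\deg y_j=|\bb|-|\ba|+a_j$, condition (\ref{degree}) gives
$\deg(\xi_{r+1}y_j)=a_j+\epsilon$.

\medskip\noindent\underline{The row $z$}.
Split $z$ according to the blocks of $M$, and let it be zero over the blocks
$L_k^T$. Over any other block, the {\em value} of $z$ is the product of its
part by the vector $\Lambda_k$ of matching size. This value can be any form of
degree $a_j+\epsilon$ for $L_{a_j}$, and any form of degree
$\deg\eta-1+\epsilon$ for $C_\eta$. We choose the values as follows.
\begin{itemize}
\item Over $L_{a_j}$, the value is $\xi_{r+1}y_j$ if $j\le h$, and $0$ if
$j>h$.
\item Let $C_\eta$ come from $\alpha_i$, with $\eta=\rho^k$, and let $\rho^e$
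be the highest power of $\rho$ dividing $\xi_i$. If $e\ge k$, the value is $0$.
If $e<k$, it is $\rho^e\sigma^{(k-e)\deg\rho-1+\epsilon}$, where
$\sigma\in\{s,t\}$ is different from $\rho$.
\end{itemize}

\noindent\underline{The kernel}.
The vectors $\Lambda_{a_j}$, padded with zeros, form a basis
$x_1,\dots,x_{m+1}$ of $\ker M$. As $zx_1\ne0$, the matrix $\st{z}{M}$ has rank
$r+1$, and its kernel has rank $m$. This kernel contains the vectors
\[
x'_j=s^{b_j-a_j}x_j-t^{b_j-a_{j+1}}x_{j+1}\quad(j<h),\qquad
x'_j=x_{j+1}\quad(h\le j\le m),
\]
and $x'_j$ is homogeneous of degree $b_j$. Consider the $(m+1)\times m$ matrix
expressing the $x'_j$ in terms of the $x_j$. Deleting row $1$ or row $h$ gives
the coprime minors $\pm y_1$ and $y_h$. So the $x'_j$ are independent, and any
vector of the kernel is a combination of them over $\FF(s,t)$. By Cramer's rule
the denominators of the coefficients divide both minors. Hence the $x'_j$ form
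a basis over $R$.

\medskip\noindent\underline{The invariant factors}.
Fix $\rho$. We claim that
\[
\begin{bmatrix}z\\M\end{bmatrix}\approx_\rho N:=
\begin{bmatrix}
\xi_1&\cdots&\xi_r&\xi_{r+1}\\
\alpha_1&&&0\\
&\ddots&&\vdots\\
&&\alpha_r&0
\end{bmatrix}.
\]
The blocks $L_k^T$ are direct summands of $\st{z}{M}$ and can be dropped. Apply
(\ref{collapse}) to each $L_{a_j}$ and to the upper part of each $C_\eta$. Each
block turns into one column, whose top entry is the value of $z$. The rest of
that column is zero, except that $C_\eta$ leaves the entry $\eta$ in a row of
its own. Since $y_1$ or $y_h$ is a unit of $R_\rho$, the columns coming from
the $L_{a_j}$ reduce to a single one, with top entry $\xi_{r+1}$. If $\eta$ is
prime to $\rho$, it is a unit, and its row and column can be dropped.

The matrix that remains is also obtained from $N$. To see this, drop the row
and column of each $\alpha_i$ prime to $\rho$, clear $\xi_i$ whenever
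$\alpha_i$ divides it in $R_\rho$, and rescale rows and columns by units. This
proves the claim.

Now $\xi_1=\beta_1$ divides every entry of $N$. Use it to clear the first
column and then the first row. Up to the sign of a row, the result is
$[\beta_1]\oplus N'$, where $N'$ has top row
$(\alpha_1/\beta_1)(\xi_2,\dots,\xi_{r+1})$. Thus $N'$ is built from
$\alpha_2,\dots,\alpha_r$ and $\beta_2,\dots,\beta_{r+1}$ by the same rule as
$N$. By induction, $N$ is equivalent over $R$ to
$\diag(\beta_1,\dots,\beta_{r+1})$. As $\rho$ was arbitrary and $\st{z}{M}$ has
rank $r+1$, its homogeneous invariant factors are the $\beta_i$.
\end{proof}

\begin{example}
Let $M=L_1\oplus L_0\oplus C_s$, so that $\alpha=(1,s)$ and $\ba=(1,0)$. Take
$\epsilon=1$, $\beta=(1,1,s^2)$, $\bb=(1)$ and $h=2$. Then $\xi=(1,1,s)$ and
$y=(t,1)$, and the values of $z$ over the three blocks are $st$, $s$ and $t$.
We obtain
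\[
\begin{bmatrix}z\\M\end{bmatrix}=
\begin{bmatrix}s&0&s&t\\s&-t&0&0\\0&0&0&s\end{bmatrix},
\]
with homogeneous invariant factors $1,1,s^2$ and kernel generated by
$(t,s,-t,0)^T$.
\end{example}

We can now prove the one-row completion theorem. It takes the place of the two
cases of \cite[Theorem 4.3]{DoSt19} quoted in \cite{BaRo20}.

\begin{theorem}\label{onerow}
Let $A$ be a $p\times q$ pencil with structure $(\phi,\bc,\bu)$, and let $H$ be
a $(p-1)\times q$ pencil of rank $r$ with structure $(\pi,\bg,\bw)$. Then $H$
is a row subpencil of $A$ if and only if
$\phi_i\mid\pi_i\mid\phi_{i+1}$ for $1\le i\le r$ and one of the following
holds:
\begin{enumerate}
\item[\rm(I)] $\bg\prec'\bc$ and $\bw=\bu$, in which case $\rank A=r+1$;
\item[\rm(II)] $\bg=\bc$ and $\bu\prec'\bw$, in which case $\rank A=r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions on $\rank A$ follow by comparing lengths.

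\medskip\noindent\underline{Necessity}.
Let $A=\st{a}{H}$. The divisibilities are given by Lemma \ref{interlace}. We
have
\[
\ker A=\{x\in\ker H:ax=0\},\qquad
0\oplus\ker H^T=\{x\in\ker A^T:(1,0,\dots,0)x=0\}.
\]
If $\rank A=r+1$, then $a$ is not a combination of the rows of $H$ over
$\FF(s,t)$. So $\ker A^T=0\oplus\ker H^T$ and $\bw=\bu$, while Lemma
\ref{hyper} and the first identity give $\bg\prec'\bc$. If $\rank A=r$, then
$\ker A=\ker H$ and $\bg=\bc$, while Lemma \ref{hyper} and the second identity
give $\bu\prec'\bw$.

\medskip\noindent\underline{Sufficiency}.
In both applications of Lemma \ref{border} below, (\ref{degree}) follows from
(\ref{sum}) for $A$ and $H$.

Under (I), take $M=H$, $\epsilon=1$, $\beta=\phi$ and $\bb=\bc$. Then
$\st{z}{H}$ is a pencil of rank $r+1$ with homogeneous invariant factors $\phi$
and column minimal indices $\bc$. By the necessity part, its row minimal
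indices are $\bw=\bu$. Hence $\st{z}{H}\se A$.

Under (II), take $M=A^T$, $\epsilon=0$, $\beta=(1,\pi_1,\dots,\pi_r)$ and
$\bb=\bw$. The row $z$ is constant and nonzero. Replacing $A$ by $QA$ and $z$
by $zQ^T$ for a suitable constant invertible $Q$, we may assume that
$z=(1,0,\dots,0)$. Write $A=\st{a}{H_1}$. The matrix
\[
\begin{bmatrix}z\\A^T\end{bmatrix}=\begin{bmatrix}1&0\\a^T&H_1^T\end{bmatrix}
\]
is equivalent over $R$ to $[1]\oplus H_1^T$, and its kernel is
$0\oplus\ker H_1^T$. So $H_1$ has rank $r$, homogeneous invariant factors $\pi$
and row minimal indices $\bw$. By the necessity part, its column minimal
indices are $\bc=\bg$. Hence $H_1\se H$.
\end{proof}

\section{Technical results}\label{sectech}

Two facts about the relation $\prec'$ remain to be established.

\begin{lemma}\label{lower}
Let $\bg$ be a partition and $S$ an integer with $0\le S\le|\bg|$. There is a
partition $\bg'$ with $|\bg'|=S$ such that $\bg'\prec'\bc$ for every $\bc$ with
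$\bg\prec'\bc$.
\end{lemma}

\begin{proof}
By induction we may assume that $S=|\bg|-1$. Let $j$ be the last index with
$g_j=g_1$, and obtain $\bg'$ by lowering $g_j$ by one. If $h<j$ is a pivot for
$\bg\prec'\bc$, then $g_h=g_{h+1}=c_h$, so $h+1$ is a pivot too. Hence there is
a pivot $h\ge j$, and it is also a pivot for $\bg'\prec'\bc$.
\end{proof}

Let $\bc\ne\bd$ be partitions of the same length $m$, and put
$c_0=d_0=+\infty$. As in \cite{BaRo20}, let $\ell=\max\{i:c_i\ne d_i\}$ and
\[
f=\max\{1\le i\le\ell:c_i<d_{i-1}\},\qquad
f'=\max\{1\le i\le\ell:d_i<c_{i-1}\}.
\]
We define
\begin{equation}\label{munu}
\begin{aligned}
\mu(\bc,\bd)&=\sum_{i=1}^m\min\{c_i,d_i\}+\max\{c_f,d_{f'}\},\\
\nu(\bc,\bd)&=\sum_{i=1}^m\max\{c_i,d_i\}-\max\{c_f,d_{f'}\}.
\end{aligned}
\end{equation}
Both numbers are symmetric in $\bc$ and $\bd$, and their sum is $|\bc|+|\bd|$.

\begin{lemma}\label{bounds}
Let $\bc\ne\bd$ be partitions of length $m$.
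\begin{enumerate}
\item The largest sum of a partition $\bg$ with $\bg\prec'\bc$ and
$\bg\prec'\bd$ is $\mu(\bc,\bd)$.
\item If $\bc\prec'\be$ and $\bd\prec'\be$, then $|\be|\ge\nu(\bc,\bd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry let $c_\ell>d_\ell$. Then $f'=\ell$ and $\max\{c_f,d_{f'}\}=c_f$.
The choice of $f$ gives $c_f<d_{f-1}$, and $d_{i-1}\le c_i$ for $f<i\le\ell$.
In particular, $d_i\le c_i$ for all $i\ge f$. We use two immediate consequences
of a relation $\ba\prec'\bb$. First, $a_{i+1}\le b_i$ for all $i$. Second, if
$a_{j+1}<b_j$, then every pivot exceeds $j$, so $a_i\le b_i$ for all $i\le j$.

1. The sequence
\[
\bg^*=(\min\{c_1,d_1\},\dots,\min\{c_{f-1},d_{f-1}\},\,c_f,\,d_f,\dots,d_m)
\]
is a partition with sum $\mu(\bc,\bd)$. It satisfies $\bg^*\prec'\bd$ with
pivot $f$, and $\bg^*\prec'\bc$ with pivot $\ell+1$. Now let $\bg\prec'\bc$ and
$\bg\prec'\bd$. From $g_{\ell+1}\le d_\ell<c_\ell$ we get $g_i\le c_i$ for
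$i\le\ell$. From $g_f\le c_f<d_{f-1}$ we then get $g_i\le d_i$ for $i<f$. Since
also $g_{i+1}\le d_i$ for $i\ge f$, we have $g_i\le g_i^*$ for all $i$.

2. We have $e_i\ge c_{i+1}$ for $1\le i<m$. If $f>1$, then
$d_\ell<c_\ell\le e_{\ell-1}$ gives $d_i\le e_i$ for $i<\ell$, and
$c_f<d_{f-1}\le e_{f-1}$ gives $c_i\le e_i$ for $i<f$. So, whatever the value
of $f$,
\[
|\be|\ge\sum_{i<f}\max\{c_i,d_i\}+\sum_{i>f}c_i=\nu(\bc,\bd).
\]
\end{proof}

\section{Main theorem}\label{secmain}

The answer to Problem \ref{prob} is \cite[Theorem 6.1]{BaRo20}, which we state
with the abbreviations (\ref{munu}). We also prove that the inequalities on $T$
and $\bar T$ can be omitted, as they are in the later formulation given in
\cite{BaRo21}.

\begin{theorem}\label{main}
Let $A$ and $B$ be $p\times q$ pencils over an arbitrary field, not strictly
equivalent, with ranks $n_1,n_2$ and structures $(\phi,\bc,\bu)$,
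$(\psi,\bd,\bv)$. Put $n=\min\{n_1,n_2\}$ and
\[
\gamma=\sum_{i=2}^n\deg\gcd(\phi_i,\psi_i),\qquad
\lambda=\sum_{i=1}^n\deg\lcm(\phi_i,\psi_i).
\]
There is a pencil $P$ of rank one with $A+P\se B$ if and only if the condition
listed for the relevant case holds.
\begin{enumerate}
\item Case $\bc=\bd$, $\bu=\bv$. The condition is
\begin{equation}\label{int}
\psi_{i-1}\mid\phi_i\mid\psi_{i+1},\qquad 1\le i\le n.
\end{equation}
\item Case $\bc\ne\bd$, $\bu=\bv$. Put $G=n-1-\gamma-|\bu|$ and
$T=n-\lambda-|\bu|$. The condition is (\ref{int}) together with
\begin{equation}\label{GT}
G\le\mu(\bc,\bd)\quad\text{or}\quad T\ge\nu(\bc,\bd).
\end{equation}
\item Case $\bc=\bd$, $\bu\ne\bv$. Put $\bar G=n-1-\gamma-|\bc|$ and
$\bar T=n-\lambda-|\bc|$. The condition is (\ref{int}) together with
\begin{equation}\label{GTbar}
\bar G\le\mu(\bu,\bv)\quad\text{or}\quad\bar T\ge\nu(\bu,\bv).
\end{equation}
\item Case $\bc\ne\bd$, $\bu\ne\bv$. The condition is that there are forms
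$\pi_1\mid\dots\mid\pi_n$ such that
\begin{equation}\label{between}
\lcm(\phi_i,\psi_i)\mid\pi_i\mid\gcd(\phi_{i+1},\psi_{i+1})
\end{equation}
for $1\le i\le n$, and one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\bc\prec'\bd$, $\bu\prec'\bv$ and
$\sum_{i=1}^n\deg\pi_i=n-|\bc|-|\bv|$;
\item[\rm(b)] $\bd\prec'\bc$, $\bv\prec'\bu$ and
$\sum_{i=1}^n\deg\pi_i=n-|\bd|-|\bu|$;
\item[\rm(c)] $\bc\prec'\bd$, $\bu\prec'\bv$ and
$\sum_{i=1}^n\deg\pi_i=n-|\bd|-|\bu|$;
\item[\rm(d)] $\bd\prec'\bc$, $\bv\prec'\bu$ and
$\sum_{i=1}^n\deg\pi_i=n-|\bc|-|\bv|$.
\end{enumerate}
\end{enumerate}
Moreover, in (\ref{GT}) and in (\ref{GTbar}) the second inequality implies the
first.
\end{theorem}

\begin{proof}
Transposing $A$ and $B$ exchanges cases 2 and 3, (a) and (c), and (b) and (d).
It leaves case 1, (\ref{int}) and (\ref{between}) unchanged. In cases 1--3,
comparing lengths gives $n_1=n_2=n$, and $n\ge1$ because $A$ and $B$ are not
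both zero.

We begin with the last assertion, for which it suffices to treat case 2. There
$|\bc|>0$ or $|\bd|>0$, so (\ref{sum}) forces $\phi_1=1$ or $\psi_1=1$. Hence
$\gamma+\lambda=\sum_{i=1}^n(\deg\phi_i+\deg\psi_i)$, and (\ref{sum}) gives
\[
G+T=|\bc|+|\bd|-1=\mu(\bc,\bd)+\nu(\bc,\bd)-1.
\]
Thus $T\ge\nu(\bc,\bd)$ is equivalent to $G<\mu(\bc,\bd)$.

\medskip\noindent\underline{Necessity}.
By Lemma \ref{reduce} and transposition, we may assume that $A$ and $B$ have a
common row subpencil, say of rank $r$ and structure $(\pi,\bg,\bw)$. By Lemma
\ref{interlace}, (\ref{between}) holds for all $i\ge1$, and (\ref{int})
follows. Each of $A$ and $B$ satisfies (I) or (II) of Theorem \ref{onerow}.
\begin{itemize}
\item If both satisfy (I), then $\bu=\bv=\bw$ and $r=n-1$, so we are in case 1
or 2. In case 2, (\ref{sum}) and (\ref{between}) give $G\le|\bg|$, and Lemma
\ref{bounds} gives $|\bg|\le\mu(\bc,\bd)$.
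\item If both satisfy (II), then $\bc=\bd=\bg$ and $r=n$, so we are in case 1
or 3. In case 3, (\ref{sum}) and (\ref{between}) give $\bar T\ge|\bw|$, and
Lemma \ref{bounds} gives $|\bw|\ge\nu(\bu,\bv)$.
\item If $A$ satisfies (II) and $B$ satisfies (I), then $r=n=n_1=n_2-1$, so we
are in case 4. We have $\bc=\bg\prec'\bd$ and $\bu\prec'\bw=\bv$, which with
(\ref{sum}) is (a). Exchanging the roles of $A$ and $B$ gives (b).
\end{itemize}

\noindent\underline{Sufficiency}.
By Lemma \ref{reduce} and transposition, it is enough to find a common row
subpencil of $A$ and $B$ in cases 1, 2, 4(a) and 4(b).

\medskip\noindent\underline{Cases 1 and 2}.
Let $G=n-1-\gamma-|\bu|$ in both cases, and put
$\pi_i=\gcd(\phi_{i+1},\psi_{i+1})$ for $1\le i\le n-1$. By (\ref{int}), these
forms satisfy (\ref{between}). By (\ref{sum}),
\[
G+1=|\bc|+\Big(\sum_{i=1}^n\deg\phi_i-\gamma\Big)
=|\bd|+\Big(\sum_{i=1}^n\deg\psi_i-\gamma\Big),
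\]
and both parentheses are nonnegative. If $G<0$, then $|\bc|=|\bd|=0$ and
$\phi_i=\psi_i$ for all $i$, so $A\se B$, which is excluded. Hence $G\ge0$.

There is a partition $\bg$ with $\bg\prec'\bc$, $\bg\prec'\bd$ and
$|\bg|\ge G$. In case 1 take $\bg=(G+|\bc|,c_1,\dots,c_{q-n})$. In case 2 we
have $G\le\mu(\bc,\bd)$, and Lemma \ref{bounds} provides $\bg$. By Lemma
\ref{lower} we may assume that $|\bg|=G$. Then $(\pi,\bg,\bu)$ satisfies
(\ref{sum}) with $r=n-1$, so it is the structure of a $(p-1)\times q$ pencil.
By Theorem \ref{onerow}(I), this is a row subpencil of both $A$ and $B$.

\medskip\noindent\underline{Cases 4(a) and 4(b)}.
Under (a), the relation $\bc\prec'\bd$ gives $n=n_1=n_2-1$, and the $\pi_i$ are
nonzero since they divide $\psi_{n+1}$. The triple $(\pi,\bc,\bv)$ satisfies
(\ref{sum}) with $r=n$, so it is the structure of a $(p-1)\times q$ pencil.
This is a row subpencil of $A$ by Theorem \ref{onerow}(II), and of $B$ by
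Theorem \ref{onerow}(I). Under (b), exchange $A$ and $B$.
\end{proof}

\section{Conclusions}\label{secconc}

The rank-one perturbation theorem, together with the one-row completion theorem
behind it, has been derived directly from the Kronecker and Smith forms. One
bordering construction supplies every completion that is needed. It makes no
generic choices and no change of variable, so finite fields and the eigenvalue
at infinity need no separate treatment.

\end{document}
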